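\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate,mdframed,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ham}{\mathrm{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pd}[1]{\tfrac{\partial}{\partial #1}}

\begin{document}

\title[Poisson submersions and pointwise products]{Poisson submersions with Poisson fibres are pointwise products}
\author{Claude}
\date{Autonomous unpublished manuscript}

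\begin{abstract}
Brambila, Frejlich and Mart\'inez Torres proved that if the vertical tangent spaces of a Poisson submersion inherit Poisson structures, then its fibres are coregular Poisson-Dirac submanifolds, and that such submersions restrict well over coregular submanifolds of the base. We give a simpler, self-contained proof. At each point, the differential of the submersion is the projection of a product of Poisson vector spaces, and the theorem amounts to the associativity of that product.

The same observation gives short proofs of their other three theorems on these submersions, which concern symplectic leaves and pencils of Poisson structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a submanifold inherits a Poisson structure is first of all a question of linear algebra. A {\bf Poisson vector space} is a finite-dimensional vector space $A$ with a bivector $\pi\in\wedge^2A$, whose graph is $\Gr(\pi)=\{\pi^\sharp(\xi)+\xi \ | \ \xi\in A^*\}$. To a subspace $i\colon B\to A$ with annihilator $B^\circ$ one attaches
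\[
B^{\pi}:=\pi^\sharp(B^\circ)\subset A,\qquad
i^!\Gr(\pi):=\{\pi^\sharp(\xi)+\xi|_B \ | \ \xi\in A^*,\ \pi^\sharp(\xi)\in B\}\subset B\oplus B^*.
\]
Following Courant \cite{Cou}, one says that $B$ {\bf inherits} the Poisson structure $\pi_B\in\wedge^2B$ if $i^!\Gr(\pi)=\Gr(\pi_B)$.

\begin{definition*}
A submanifold $X$ of a Poisson manifold is:
\begin{itemize}
\item {\bf Poisson-Dirac} if its tangent spaces inherit Poisson structures, and these form a smooth Poisson structure $\pi_X$ on $X$;
\item {\bf coregular} if $T_xX\cap(T_xX)^\pi=0$ for all $x\in X$, and $\dim (T_xX)^\pi$ is locally constant.
\end{itemize}
A submersion from a Poisson manifold has {\bf Poisson fibres} if all its fibres are Poisson-Dirac.
\end{definition*}

Coregular submanifolds are Poisson-Dirac (Lemma \ref{lem:smooth}). For a general submanifold, on the other hand, the inherited bivectors may exist at every point and still be discontinuous. The main theorem of Brambila, Frejlich and Mart\'inez Torres \cite[Theorem 3.6]{BFM} excludes this for the fibres of a Poisson submersion, and for the preimages of coregular submanifolds:

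\begin{theorem*}
For a Poisson submersion $p\colon(\Sigma,\pi_\Sigma)\to(M,\pi_M)$ with vertical bundle $V$, the following are equivalent:
\begin{enumerate}[i)]
\item every $V_x\subset T_x\Sigma$ inherits a Poisson structure;
\item $p$ has Poisson fibres;
\item the fibres of $p$ are coregular.
\end{enumerate}
If these hold and $Y\subset M$ is coregular, then $X:=p^{-1}(Y)$ is coregular, and $p\colon(X,\pi_X)\to(Y,\pi_Y)$ is again a Poisson submersion with Poisson fibres.
\end{theorem*}

The proof in \cite{BFM}, which is the only one we know of, makes four separate verifications. It shows that $TX+(TX)^\pi$ is a vector bundle, and then that this sum is direct. It shows that $p|_X$ is Poisson by chasing a square of forward and backward Dirac maps, as in \cite[Lemma 3]{FM}. It then treats the fibres of $p|_X$ by the transitivity of induced structures. We replace all four steps by one observation (Lemma \ref{lem:product}):

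\vspace{0.2cm}
\begin{mdframed}
{\bf Pointwise product:} Under condition i), $T_x\Sigma\simeq V_x\times T_{p(x)}M$ as Poisson vector spaces, and $p_*$ is the second projection.
\end{mdframed}
\vspace{0.2cm}

\noindent Indeed, at a point $y=p(x)$ of $Y$ there is a second factorization $T_yM=T_yY\times C$, and the whole theorem is read off from
\[
V_x\times(T_yY\times C)=(V_x\times T_yY)\times C.
\]

Smooth decompositions of this kind are well known. Over a symplectic base there is a canonical one, given by a flat connection \cite[Section 7.6]{CW}. In general, the existence of a smooth one is Vaisman's almost-coupling condition \cite{Va}, and \cite[Example 3.13]{BFM} notes that the horizontal part of $\pi_\Sigma$ is then the lift of $\pi_M$. Goodearl and Yakimov compare components in a similar way along sections of a Poisson submersion \cite[Proposition 2.5]{GY}. What we add is that the decomposition should be made one point at a time. It then always exists, and although it cannot always be chosen continuously (Example \ref{ex:jump}), this does no harm: the only thing that has to be compared at different points is the rank of the bivector on $C$, which is computed on the base.

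The other three theorems in the introduction of \cite{BFM} also follow from the pointwise product. Two of them concern symplectic leaves, and are proved together as Theorem \ref{thm:leaves}, without the passage through coisotropic submanifolds made in \cite[Theorem 3.11]{BFM}. The last concerns pencils, and is Theorem \ref{thm:pencils}. Its proof needs neither the reduction to an almost-coupling structure on a dense open set nor the bigraded Schouten calculus used in \cite[Theorem 3.18]{BFM}.

The proof of the main theorem consists of Lemmas \ref{lem:factor}, \ref{lem:smooth} and \ref{lem:product} and the proof of Theorem \ref{thm:main}. The first two lemmas are classical, and are proved here so that no result of Poisson or Dirac geometry has to be quoted.\\

\noindent{\bf Conventions.} Submanifolds are embedded, except for leaves and their preimages, which are injectively immersed. Submersions need not be surjective. We write $\Ham_f=\pi^\sharp(\dd f)=\{f,\cdot\}$ for Hamiltonian vector fields. The superscript in $B^\pi$ always refers to the bivector of the ambient space. Statements in \cite{BFM} are numbered as in its arXiv version.\\

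\noindent{\bf Terminology.} We follow \cite{BFM}. Our ``coregular'' is the ``coregular Poisson-Dirac'' of that paper (see Remark \ref{rem:definitions}).

\section{Submanifolds}

The product of Poisson vector spaces $(B,\pi_B)$ and $(C,\pi_C)$ is $B\oplus C$ with the bivector $\pi=\pi_B+\pi_C$. Both projections are Poisson maps, and
\begin{equation}\label{eq:sharp}
\pi^\sharp(\beta,\gamma)=\big(\pi_B^\sharp(\beta),\pi_C^\sharp(\gamma)\big),\qquad (\beta,\gamma)\in B^*\oplus C^*.
\end{equation}
For complementary subspaces $B,C$ of $(A,\pi)$, we write $A=B\times C$ if $\pi=\pi_B+\pi_C$ with $\pi_B\in\wedge^2B$ and $\pi_C\in\wedge^2C$. We then call $B$ a {\bf factor} of $A$.

The two lemmas below go back to \cite{Cou} and to the discussion of Dirac projections in \cite{CF}; see also \cite{Xu}.

\begin{lemma}\label{lem:factor}
For a subspace $B$ of a Poisson vector space $(A,\pi)$, the following are equivalent:
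\begin{enumerate}[i)]
\item $B$ inherits a Poisson structure;
\item $B\cap B^\pi=0$;
\item $B$ is a factor of $A$.
\end{enumerate}
A complement $C$ of $B$ satisfies $A=B\times C$ exactly when $B^\pi\subset C$. In that case, the inherited structure is the component $\pi_B$, and $B^\pi=\im\pi_C^\sharp$.
\end{lemma}

\begin{proof}
The mixed component of $\pi$ with respect to $A=B\oplus C$ vanishes iff $\pi(B^\circ,C^\circ)=0$, that is, iff $B^\pi\subset C$. Hence ii) and iii) are equivalent. If $A=B\times C$, then \eqref{eq:sharp} gives $B^\pi=\im\pi_C^\sharp$ and $i^!\Gr(\pi)=\Gr(\pi_B)$, so iii) implies i). Finally, $B\cap B^\pi=B\cap i^!\Gr(\pi)$, and the graph of a bivector meets $B$ trivially, so i) implies ii).
\end{proof}

\begin{lemma}\label{lem:smooth}
A coregular submanifold $X$ of $(M,\pi_M)$ is Poisson-Dirac.
\end{lemma}

\begin{proof}
As the image of a bundle map of locally constant rank, $(TX)^\pi$ is a subbundle of $TM|_X$. Enlarge it to a smooth complement $C$ of $TX$. By Lemma \ref{lem:factor}, the inherited bivectors form the $\wedge^2TX$-component $\pi_X$ of $\pi_M|_X$, which is smooth.

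For the Jacobi identity, take a tubular neighborhood $r\colon U\to X$ whose fibres are tangent to $C$ along $X$. For $f\in C^\infty(X)$ we have $\dd(f\circ r)=(\dd f,0)$ along $X$, so $\Ham_{f\circ r}|_X=\Ham_f$ by \eqref{eq:sharp}. Using this twice gives
\[
\{f,\{g,h\}\}=\{f\circ r,\{g\circ r,h\circ r\}\}|_X,
\]
and the cyclic sum of the right-hand side vanishes.
\end{proof}

\begin{remark}\label{rem:definitions}
Our definition of coregularity is the one in the introduction of \cite{BFM}. In \cite[Definition 2.19]{BFM} it is phrased differently: $X$ is a \emph{split} Poisson-Dirac submanifold, meaning that Hamiltonian vector fields of compactly supported functions on $X$ extend to Hamiltonian vector fields on $M$, and the map $\mathrm{Q}_X\colon (TX)^\circ\to TM|_X/TX$ induced by $\pi_M^\sharp$ has locally constant rank. The two agree. The proof above provides the extensions, after cutting off $f\circ r$, and $\rank\mathrm{Q}_X=\dim(TX)^\pi$ for every Poisson-Dirac submanifold, since $TX\cap(TX)^\pi=0$.
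\end{remark}

\section{Poisson submersions with Poisson fibres}

Throughout this section, $p\colon(\Sigma,\pi_\Sigma)\to(M,\pi_M)$ is a Poisson submersion and $V=\ker p_*$.

\begin{lemma}[Pointwise product]\label{lem:product}
If $V_x$ inherits a Poisson structure, there is an isomorphism of Poisson vector spaces
\begin{equation}\label{eq:product}
T_x\Sigma\simeq V_x\times T_{p(x)}M
\end{equation}
which is the identity on $V_x$ and turns $p_*$ into the second projection.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:factor}, $T_x\Sigma=V_x\times E$ for some $E$. The map $p_*\colon E\to T_{p(x)}M$ is bijective, and since $p_*$ kills $V_x$, it sends $\pi_E$ to $p_*(\pi_{\Sigma,x})=\pi_{M,p(x)}$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[i)]
\item every $V_x\subset T_x\Sigma$ inherits a Poisson structure;
\item $p$ has Poisson fibres;
\item the fibres of $p$ are coregular.
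\end{enumerate}
If these hold and $Y\subset M$ is coregular, then:
\begin{enumerate}[a)]
\item $X:=p^{-1}(Y)$ is coregular, and hence Poisson-Dirac;
\item $p|_X\colon(X,\pi_X)\to(Y,\pi_Y)$ is again a Poisson submersion with Poisson fibres.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i), let $x\in X$, and put $y=p(x)$. By Lemma \ref{lem:factor}, $T_yM=T_yY\times C$ for some $C$. Since $T_xX=p_*^{-1}(T_yY)$, Lemma \ref{lem:product} gives
\begin{equation}\label{eq:triple}
T_x\Sigma\simeq\underbrace{V_x\times T_yY}_{T_xX}\times\, C.
\end{equation}
We read this with Lemma \ref{lem:factor}. First, $T_xX$ is a factor, and
\[
\dim(T_xX)^\pi=\rank\pi_C=\dim(T_yY)^\pi
\]
is locally constant. This proves a). Second, the structure inherited by $T_xX$ is that of the product $V_x\times T_yY$, whose second projection is the differential of $p|_X$. So $p|_X$ is a Poisson submersion satisfying i).

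Points are coregular, so a) shows that i) implies iii). By Lemma \ref{lem:smooth}, iii) implies ii), and ii) implies i) by definition. This equivalence, applied to $p|_X$, gives b).
\end{proof}

\begin{remark}
For an arbitrary submanifold $Y$, \eqref{eq:sharp} and \eqref{eq:product} give $(T_xX)^\pi=0\times(T_yY)^\pi$. So a) has a converse: if $p$ is surjective and has Poisson fibres, and $p^{-1}(Y)$ is coregular, then $Y$ is coregular.
\end{remark}

\subsection{Couplings over leaves}

Write $R_M=\im\pi_M^\sharp$ and $R_\Sigma=\im\pi_\Sigma^\sharp$. We use the standard description of symplectic leaves \cite[Chapter 4]{CFM}: the leaf $\mathrm{S}_M(y)$ is the orbit of $y$ under Hamiltonian flows, its tangent spaces are given by $R_M$, and it is initial, that is, smooth maps to $M$ with image in the leaf are smooth as maps to the leaf. We also use the following fact.
\begin{itemize}
\item[$(*)$] If a vector field is tangent to all members of a partition into immersed submanifolds, then each of its integral curves $c$ stays in one member.
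\end{itemize}
Indeed, by uniqueness of integral curves, the member containing $c(t)$ is a locally constant function of $t$. The same holds for time-dependent vector fields.

When $p$ has Poisson fibres, let $\pi_{V,x}$ be the structure inherited by $V_x$, and put $R_V=\im\pi_V^\sharp$ and $H=V^\pi$. Thus $H$ is spanned by the vector fields $\Ham_{f\circ p}$, for $f\in C^\infty(M)$. At each point, \eqref{eq:sharp} and \eqref{eq:product} give
\begin{equation}\label{eq:ranges}
R_\Sigma=R_V\times R_M,\qquad H=0\times R_M.
\end{equation}
A submersion from a Poisson manifold is {\bf coupling} if $V^\pi$ is a complement to $V$, and hence an Ehresmann connection.

\begin{theorem}\label{thm:leaves}
The following are equivalent:
\begin{enumerate}[i)]
\item $p$ has Poisson fibres;
\item $p$ sends each symplectic leaf into a symplectic leaf;
\item $p_*(R_\Sigma)\subset R_M$.
\end{enumerate}
If these hold, $x\in\Sigma$ and $S=\mathrm{S}_M(p(x))$, then $p^{-1}(S)$ is a Poisson submanifold, and the restrictions $p^{-1}(S)\to S$ and $\mathrm{S}_\Sigma(x)\to S$ are coupling Poisson submersions, with flat connection $H$.
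\end{theorem}

\begin{proof}
\emph{i) is equivalent to iii).} One direction is \eqref{eq:ranges}. Conversely, a vector in $V\cap V^\pi$ has the form $\pi_\Sigma^\sharp(p^*\xi)$ with $\pi_M^\sharp(\xi)=0$. By skew-symmetry, the kernel of a bivector is the annihilator of its image. So $\xi$ annihilates $R_M$, and by iii) $p^*\xi$ annihilates $R_\Sigma$, whence $\pi_\Sigma^\sharp(p^*\xi)=0$. Lemma \ref{lem:factor} and Theorem \ref{thm:main} now give i).

\emph{ii) is equivalent to iii).} Under ii), $p$ restricts to smooth maps between leaves, and differentiating gives iii). Under iii), the preimages of the leaves of $M$ partition $\Sigma$ into immersed submanifolds with tangent spaces $p_*^{-1}(R_M)\supset R_\Sigma$. They are therefore Poisson submanifolds, and ii) follows from $(*)$.

Finally, the differentials of the two restrictions are the projections
\[
V\times R_M\longrightarrow R_M,\qquad R_V\times R_M\longrightarrow R_M,
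\]
which are surjective Poisson maps. In both products, Lemma \ref{lem:factor} shows that the first factor $B$ has $B^\pi=0\times R_M=H$, which is a complement to $B$. The connection $H$ is flat because $[\Ham_{f\circ p},\Ham_{g\circ p}]=\Ham_{\{f,g\}\circ p}$.
\end{proof}

\subsection{Pencils}

Suppose that $p$ has Poisson fibres, and put $\pi_H:=\pi_\Sigma-\pi_V$. Neither $\pi_V$ nor $\pi_H$ is assumed to be continuous. Under \eqref{eq:product}, $\pi_H$ is the bivector $\pi_M$ of the second factor, so
\begin{equation}\label{eq:horizontal}
\im\pi_H^\sharp=H,\qquad H\cap V=0,\qquad \pi_H^\sharp|_{V^\circ}=\pi_\Sigma^\sharp|_{V^\circ}.
\end{equation}
Moreover, $R_\Sigma=R_V\times R_M$ is a product of symplectic vector spaces. Hence the leafwise symplectic form of $\pi_\Sigma$ restricts on $H$ to the symplectic form determined by $\pi_H$.

The local flow of $\Ham_{f\circ p}$ preserves $\pi_\Sigma$, and it preserves $V$ because it covers the flow of $\Ham_f$. It therefore preserves $H$, $\pi_V$ and $\pi_H$, which are determined by $\pi_\Sigma$ and $V$. The Stefan-Sussmann theorem \cite{St,Su} says that, if a distribution is spanned by a family of vector fields and is invariant under their local flows, then the orbits of the family are integral manifolds of the distribution. So the orbits of the fields $\Ham_{f\circ p}$ form a singular foliation $\mathcal{S}_H$ with tangent distribution $H$. Its leaves are symplectic submanifolds of the leaves of $\pi_\Sigma$. By $(*)$, allowing $f$ to depend on time does not enlarge them.

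As in \cite{BFM}, we call $p$ an {\bf orthogonal pencil} if $\pi_\Sigma=\mu+\nu$ for commuting Poisson structures with $\mu\in\Gamma(\wedge^2V)$ and $V\cap\im\nu^\sharp=0$.

\begin{theorem}\label{thm:pencils}
If $p$ has Poisson fibres, the following are equivalent:
\begin{enumerate}[i)]
\item $p$ is an orthogonal pencil;
\item the leaves of $\mathcal{S}_H$, with their symplectic forms, are the symplectic leaves of a Poisson structure on $\Sigma$;
\item $\pi_V$ is a smooth Poisson structure on $\Sigma$;
\item $\big(\Gr(\pi_\Sigma)\cap(V\oplus T^*\Sigma)\big)+V^\circ$ is a smooth subbundle of $T\Sigma\oplus T^*\Sigma$.
\end{enumerate}
If these hold, the structure in ii) is $\pi_H$, the pencil is $\pi_\Sigma=\pi_V+\pi_H$, and $[\pi_V,\pi_H]=0$.
\end{theorem}

\begin{proof}
We show that each condition is equivalent to the smoothness of $\pi_V$, or equivalently of $\pi_H$.

For iii), a smooth vertical bivector which is Poisson on each fibre is Poisson. For iv), under \eqref{eq:product} the intersection consists of the elements $(\pi_V^\sharp(\beta),0)+(\beta,\gamma)$ with $\pi_M^\sharp(\gamma)=0$. Adding $V^\circ$ removes the condition on $\gamma$, so the family in iv) is $\Gr(\pi_V)$.

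If i) holds, choose a complement $E$ of $V_x$ containing $\im\nu_x^\sharp$. Then $T_x\Sigma=V_x\times E$ with components $\mu_x$ and $\nu_x$, so $\pi_V=\mu$ by Lemma \ref{lem:factor}. If ii) holds, the structure in question is $\pi_H$, because a bivector is determined by its image and the symplectic form on that image. In both cases $\pi_V$ is smooth.

Conversely, let $\pi_V$ be smooth. The Jacobiator of the bracket of $\pi_H$,
\[
J(\dd g_1,\dd g_2,\dd g_3)=\{g_1,\{g_2,g_3\}_H\}_H+\text{cyclic permutations},
\]
is a trivector field. It vanishes at $x$ on any three covectors in $H_x^\circ=\ker\pi_{H,x}^\sharp$, since each term is a derivative along some $\pi_H^\sharp(\dd_xg_i)=0$. It also vanishes if one argument lies in $V^\circ$, since \eqref{eq:horizontal} and the invariance of $\pi_H$ give
\[
J(\dd(f\circ p),\cdot,\cdot)=\mathscr{L}_{\Ham_{f\circ p}}\pi_H=0.
\]
But $H\cap V=0$ means that $T^*\Sigma=H^\circ+V^\circ$, so $J=0$. Thus $\pi_V$, $\pi_H$ and their sum are all Poisson, which gives $[\pi_V,\pi_H]=0$ and i). The symplectic foliation of $\pi_H$ and $\mathcal{S}_H$ are orbit partitions with the same tangent distribution $H$, so by $(*)$ each refines the other. Their symplectic forms agree, as noted after \eqref{eq:horizontal}, and this gives ii).
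\end{proof}

That $\pi_V$ can be discontinuous was discovered in \cite[Example 3.19]{BFM}. We close with a polynomial instance of this, which also marks the limits of the results above.

\begin{example}\label{ex:jump}
\emph{An example in which the pointwise product cannot be chosen continuously.} Let $p\colon\R^5\to\R^3$ be the projection $p(t,x,y,u,v)=(t,x,y)$, and let
\[
\pi_\Sigma=\left(t\pd{x}+\pd{u}\right)\wedge\left(t\pd{y}+\pd{v}\right),\qquad \pi_M=t^2\pd{x}\wedge\pd{y}.
\]
Both bivectors are wedges of commuting vector fields, hence Poisson, and $p$ is a Poisson submersion. Since $p_*(R_\Sigma)=R_M$, it has Poisson fibres by Theorem \ref{thm:leaves}. For $t\neq0$ we have $R_\Sigma\cap V=0$, while for $t=0$ the bivector $\pi_\Sigma$ is vertical. Therefore
\[
\pi_V=\begin{cases}0,& t\neq0;\\ \pd{u}\wedge\pd{v},& t=0.\end{cases}
\]
This has three consequences.
\begin{enumerate}[a)]
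\item The isomorphisms \eqref{eq:product} cannot be chosen continuously, for otherwise $\pi_V$ would be continuous.
\item In Theorem \ref{thm:main}, the hypothesis on $Y$ cannot be weakened from coregular to split. The $t$-axis $Y$ is a split Poisson-Dirac submanifold with $\pi_Y=0$, because $t$ is a Casimir function. By \eqref{eq:triple}, the tangent spaces of $X=p^{-1}(Y)$ inherit the discontinuous family $\pi_V|_X$, so $X$ is not Poisson-Dirac.
\item The symplectic forms cannot be omitted from condition ii) of Theorem \ref{thm:pencils}. The Poisson structure $t\pi_\Sigma$ has image $H$, so its leaves are those of $\mathcal{S}_H$ as submanifolds, and yet $p$ is not an orthogonal pencil.
\end{enumerate}
\end{example}

\end{document}
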